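\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Os}{O^*}
\newcommand{\calE}{\mathcal E}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\parbox{0.86\textwidth}{\itshape #2}\end{equation}}

\begin{document}
\title[Normal bases in subquadratic time]{Normal bases in subquadratic time for every finite Galois extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field and let $L/K$ be a Galois extension of degree $n$,
given by a defining polynomial and generators of its Galois group. We
show that $O(n^{16/9+\varepsilon})$ expected operations in $K$ suffice
to decide whether an element is normal, to find a normal element, and
to convert between the power basis and a normal basis. Subquadratic
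algorithms were known for finite fields, and for abelian and metacyclic
extensions in characteristic $0$. The main step is an algorithm of the
same cost for inversion in $K[G]$, for any group $G$ of order $n$ and in
any characteristic. For abelian and metacyclic groups we lower the
exponent to $13/8$.
\end{abstract}

\maketitle

By the Normal Basis Theorem, a finite Galois extension $L/K$ with group
$G$ contains a \emph{normal element}, that is, an $\alpha$ with
$L=K[G]\cdot\alpha$. If $n=[L:K]$, then $\alpha$ has $n$ coordinates,
while its conjugates together have $n^2$. This raises the problem
studied in \cite{GJS}: Can normal elements be recognized, found and used
in a subquadratic number of operations, and so without ever writing
down the basis? We show that they can, for every field and every Galois
group.

Let $L=K[x]/(P)$ with $P$ monic, and let $\xi$ be the class of $x$.
Elements of $L$ are written in the power basis
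$1,\xi,\ldots,\xi^{n-1}$, and $G$ is given by the images of $\xi$ under
$O(\log n)$ generators. An abstract group of order $n$ is given as a
list of $n$ labels, on which products and inverses cost
$(\log n)^{O(1)}$. We count arithmetic operations and equality tests in
$K$, random choices, and operations on integers of $O(\log n)$ bits. The
characteristic of $K$ is known. Either $K$ is finite of known order, or
we can sample from a subset $S\subseteq K$ of any prescribed size
$n^{O(1)}$. Our algorithms are of Las Vegas type: the output is always
correct, and the cost is an expected value. We write $\Os(M)$ for a
quantity that is $O(Mn^{\varepsilon})$ for every fixed $\varepsilon>0$.

Let $\omega(a,b,c)$ be the exponent for multiplying an $n^a\times n^b$
matrix by an $n^b\times n^c$ matrix over $K$. It is symmetric in $a,b,c$
\cite[Chapters 14, 15]{BCS}. Put
$$\omega=\omega(1,1,1),\qquad \eta=\frac{\omega+1}{2},\qquad
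\kappa=\omega\left(\tfrac23,1,\tfrac23\right).$$
Symmetrizing the last format gives $\kappa\geq 7\omega/9>\eta$, and
cutting it into squares gives $\kappa\leq(2\omega+1)/3$. So $\kappa<2$
follows already from $\omega<5/2$. Over every field one has
$\omega(1,k,1)\leq 1+k+1/(4k)$ for $k\geq1/2$, by
\cite[Theorem 1.2]{ABZ}, which builds on work of OpenAI and of
Uzna\'nski. Hence
$$\eta\leq 13/8,\qquad 5/3\leq\kappa\leq 16/9.$$

For finite fields, subquadratic algorithms are due to Kaltofen and Shoup
\cite{KS}, and their bit complexity was improved in \cite{KU}. For $K$
of characteristic $0$ and $G$ abelian or metacyclic, Giesbrecht,
Jamshidpey and Schost \cite{GJS} give Monte Carlo algorithms with
exponent $\omega(\frac34,1,\frac34)$, for which the bound above yields
$121/64>1.89$. They reduce the problem, for polycyclic $G$, to inversion
in $K[G]$, and leave that problem open outside their two families.
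Metacyclic group algebras over finite fields are treated in \cite{CK}.
Over $\mathbb C$, once the irreducible representations are known, one
can invert with exponent $\omega/2$ by the Fourier transform of
\cite{Umans}. That method needs $K[G]$ to be split semisimple. Our main
contribution is an inversion algorithm that computes no representations
and allows $K[G]$ to have a radical. It is a block Krylov method, with
sparse projections as in \cite{EGGSV} and with baby and giant steps as
in \cite{KV}. The new point is that a random set of group elements is an
adequate projection, up to an error that is killed by a polynomial of
small degree.

\begin{theorem}
Let $K$ be a field and let $L/K$ be a Galois extension of degree $n$
with group $G$. At an expected cost of $\Os(n^\kappa)$, which is
$O(n^{1.78})$, one can decide whether a given $\alpha\in L$ is normal,
find a normal element, and, given a normal $\alpha$, convert an element
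of $L$ from the power basis to the basis $\{g\alpha:g\in G\}$ or back.

Moreover, let $G$ be any group of order $n$ and let $u\in K[G]$. At the
same expected cost one can find either $u^{-1}$ or a nonzero
$w\in K[G]$ with $wu=0$.
\end{theorem}

\begin{proof}
Assume $n>1$. A random element of $K[G]$ or of $L$ is one whose
coordinates are drawn independently from $S$, where $|S|$ is a large
enough fixed power of $n$. A nonzero polynomial of degree $D$ vanishes
at a random point with probability at most $D/|S|$. If $K$ is too small
to contain $S$, we compute over an extension $K'$ of degree $O(\log n)$.
This does not affect inverses, normality or coordinates, and from a
nonzero $w\in K'[G]$ with $wu=0$ we get one in $K[G]$ by expanding in a
basis of $K'/K$. The algebra $L\otimes_KK'$ need not be a field, but our
computations in it use only that $P$ is separable. We use fast
polynomial arithmetic \cite{GG} freely.

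We treat the group algebra first. Let $t=\lceil n^{1/3}\rceil$ and
$d=t^2$, so that $n\leq td$. Let $\tau(a)$ be the coefficient of $1$ in
$a\in K[G]$. The form $\tau(ab)$ is symmetric and nondegenerate. By the
definition of $\kappa$,
\claim{gram}{given $\Os(d)$ elements $a_i$ of $K[G]$, all the values
$\tau(a_ia_j)$, and any $\Os(d)$ linear combinations of the $a_i$, can
be found at cost $\Os(n^\kappa)$.}
Fix $Y\subseteq G$ with $|Y|=t$, and let $X$ consist of
$\lceil d\ln(2n)\rceil$ uniformly random elements of $G$. A given
element lies outside $XY$ with probability at most $1/(2n)$. So $G=XY$
with probability at least $1/2$. We check this at cost $\Os(n)$, and
repeat until it holds. For $g\in X$ and $h\in Y$, the coefficient of
$(gh)^{-1}$ in a product $ay$ is $\tau\big((ha)(yg)\big)$. Thus
\eqref{gram} lets us multiply $O(t)$ elements on the right by one
element $y$. With $O(\log n)$ such steps,
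\claim{powers}{given $a,y,a_0,\ldots,a_{t-1}\in K[G]$, the elements
$ay^i$ for $0\leq i\leq 2t$, and the sum $\sum_{j<t}a_jy^j$, can be
found at cost $\Os(n^\kappa)$.}
For the former, double the list repeatedly. For the latter, replace the
$a_j$ by the $a_{2j}+a_{2j+1}y$, replace $y$ by $y^2$, and repeat.

Let $B$ consist of $1$ and $m=\lceil 2t\ln(16n)\rceil$ independent,
uniformly random elements of $G$, and let $V$ be the span of $B$. If $K$
has characteristic $p$ with $0<p\leq n$, let $q$ be the least power of
$p$ with $q\geq n$. Otherwise let $q=1$. Choose a random $r\in K[G]$ and
put
$$z=ur,\qquad v=z^q.$$
Consider the following linear system in unknowns $c_1,\ldots,c_d\in V$:
\begin{equation}\label{system}
\tau(\rho v^jb)=0\quad(1\leq j\leq d,\ b\in B),\qquad
\mbox{where }\ \rho=1-\sum_{i=1}^dc_iv^i.
\end{equation}
We claim that
\claim{key}{with probability at least $3/4$, the system \eqref{system}
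has a solution, and for every solution the elements
$\rho,\rho v,\ldots,\rho v^d$ are linearly dependent.}

To prove this, let the coefficients $r_g$ of $r$ be indeterminates for
the moment. Let $\Omega$ be an algebraic closure of $K(r_g:g\in G)$, let
$A=\Omega[G]$, and take spans over $\Omega$. Then the minimal polynomial
of $v$ has no repeated root. Indeed, if $q>1$ and $\lambda$ runs over
the distinct eigenvalues of $z$, then
$\prod(v-\lambda^q)=\prod(z-\lambda)^q=0$, because $q\geq n$. If $q=1$,
then $\overline K[G]$ is a product of matrix algebras. In a factor where
$u$ has rank $k$, and in a basis adapted to the image of $u$, we have
$z=\left(\begin{smallmatrix}Z&*\\0&0\end{smallmatrix}\right)$ with $Z$ a
generic $k\times k$ matrix. The eigenvalues of $Z$ are distinct and
nonzero, so $z$ is diagonalizable. In both cases
$$v=\sum_{e\in\calE}\lambda_ee,$$
where the $\lambda_e\in\Omega$ are distinct and nonzero, and $\calE$ is
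a set of nonzero orthogonal idempotents, each a polynomial in $v$. These
do not depend on $B$. Since $\tau$ pairs $Ae$ perfectly with $eA$, the
two spaces have the same dimension.

Call $e$ \emph{large} if $\dim Ae>t$, and \emph{small} otherwise. Divide
$\calE$ into classes as follows. Each large idempotent forms a class by
itself. The small ones are added to a class one at a time, and a new
class is begun when the sum of their dimensions exceeds $t$. We identify
a class with the sum $E$ of its members. All classes but at most one
have $\dim AE>t$, and $\sum_E\dim AE\leq n\leq td$. So there are at most
$d$ classes, and fewer than $d$ large idempotents. A class of small
idempotents has $\dim AE\leq 2t$.

With probability at least $7/8$, the set $B$ satisfies
\begin{equation}\label{span}
VE=AE\quad\mbox{and}\quad EV=EA\qquad
\mbox{for every class $E$ of small idempotents.}
\end{equation}
To see this, choose $g_1,\ldots,g_k\in G$ such that the $g_iE$ form a
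basis of $AE$, and let $W\subseteq AE$ be a subspace of codimension $c$.
For each $h\in G$ the $hg_iE$ also form a basis, so at least $c$ of them
lie outside $W$. Averaging over $h$, we find that $gE\notin W$ for a
proportion at least $c/k$ of all $g\in G$. Each random element of $B$
therefore multiplies the expected codimension of $VE$ by at most
$1-1/k$. So $VE\neq AE$ with probability at most
$k\exp(-m/2t)\leq k/(16n)$. The same bound holds for $EV$, and summing
over the classes gives the assertion.

Fix $B$ satisfying \eqref{span}. We show next that
\begin{equation}\label{krylov}
\sum_{i=1}^dVv^i=\bigoplus_{e\in\calE}Ve,\qquad
\sum_{j=1}^dv^jV=\bigoplus_{e\in\calE}eV.
\end{equation}
In the first equation the left side is contained in the right. Its
dimension is the rank of a matrix with entries in $K[r_g:g\in G]$, and
this rank cannot increase when an element of $A$ is substituted for $r$.
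Choose distinct nonzero $\mu_E\in\Omega$, one for each class. For $e$ in
the class $E$ choose $\nu_e\in\Omega$ with $\nu_e^q=\mu_E/\lambda_e$,
and substitute $r\sum_e\nu_ee$ for $r$. Since the $e$ commute with $z$,
this turns $v$ into $v'=\sum_E\mu_EE$. There are at most $d$ classes, so
interpolation at $0$ and the $\mu_E$ expresses each $E$ as a linear
combination of $v',\ldots,v'^d$. Hence $\sum_iVv'^i$ contains every
$VE$. By \eqref{span} it then contains every $Ve$. Comparing dimensions
gives the first equation, and the second is proved in the same way.

Since $1\in V$, we can by \eqref{krylov} choose the $c_i$ so that
$\sum c_iv^i=\sum_{e\in\calE}e$. Then $\rho v=0$, and so \eqref{system}
is solvable over $\Omega$. Now take any solution. By \eqref{krylov},
$\tau(\rho eV)=0$ for all $e\in\calE$. If $e$ is small, then $eV=eA$ by
\eqref{span}, and so $\rho e=0$. Therefore
$$\rho\,v\prod_{e\ \mathrm{large}}(v-\lambda_e)=0,$$
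which is a linear relation among $\rho,\rho v,\ldots,\rho v^d$.

It remains to specialize $r$. Let $\ell\leq n$ be the rank of the matrix
of \eqref{system}, which is also the rank of the augmented matrix. Let
$\Delta$ be a nonzero $\ell\times\ell$ minor of the former, with
$\Delta=1$ if $\ell=0$. Its degree in the $r_g$ is at most
$2dqn=n^{O(1)}$, so it is nonzero at a random $r$ with probability at
least $7/8$. At such a point both matrices still have rank $\ell$, and
the system is solvable. Each solution there is the specialization of a
solution with entries in $K[r_g:g\in G][1/\Delta]$: keep the values of
the unknowns outside the columns of $\Delta$, and find the others by
Cramer's rule. Linear dependence is a vanishing of minors, and so it
survives specialization. This proves \eqref{key}.

We can now invert $u$. The coefficients and constant terms of
\eqref{system} are among the values
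$$\tau(b'v^{i+tj}b)=\tau\big((b'v^i)(v^{tj}b)\big),\qquad
b,b'\in B,\quad 0\leq i<t,\quad 0\leq j\leq 2t,$$
which we get from \eqref{gram} and \eqref{powers}. After reordering, the
matrix of the system is a $|B|\times|B|$ array of $d\times d$ Toeplitz
matrices, so its displacement rank is at most $2|B|$. For a
Toeplitz-like system of order $D=n^{O(1)}$ and displacement rank $k$,
singular or not, the randomized algorithm of \cite{BJS} returns a random
solution, or reports that there is none, at cost $\Os(k^{\omega-1}D)$.
Here this is $\Os(t^{\omega+2})$, hence $\Os(n^{5/3})$. From a solution
we compute
$$w_0=\sum_{i=1}^dc_iv^{i-1}
=\sum_{j<t}\Big(\sum_{i<t}c_{i+tj+1}v^i\Big)v^{tj},
\qquad \rho=1-w_0v.$$
The inner sums are linear combinations of the $bv^i$, so \eqref{gram}
and \eqref{powers} apply. In the same way we can evaluate at $v$ any
polynomial of degree less than $d$.

Let $f$ be the monic polynomial of least degree with $\rho f(v)=0$. By
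\eqref{key}, $\deg f\leq d$. For a random $y\in K[G]$, it is the minimal
polynomial of the sequence $\tau(y\rho v^k)$ with probability at least
$1-d/|S|$, and it is then recovered from the first $2d$ terms at cost
$\Os(d)$. This is Wiedemann's method \cite[\S12.4]{GG}. The terms are
the values $\tau\big((y\rho v^i)v^{tj}\big)$ with $i<t$ and $j<2t$.
Write $f=f(0)+xf_1$ and compute $w_1=\rho f_1(v)$, so that
$w_1v=-f(0)\rho$.

If $f(0)\neq0$, then $w_0-w_1/f(0)$ is the inverse of $v$, and
$u^{-1}=rz^{q-1}v^{-1}$. If $f(0)=0$, then $w_1\neq0$ by the minimality
of $f$, and $w_1z^q=0$. By bisection we find $i<q$ such that $w=w_1z^i$
is nonzero and $wur=0$. Since $r$ is a unit with probability at least
$1-n/|S|$, we may suppose that $wu=0$. One more product checks either
answer. A trial, abandoned if any step fails, costs $\Os(n^\kappa)$ and
succeeds with probability bounded away from $0$. This proves the
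statement about $K[G]$.

We turn to the extension $L/K$. Apart from inversion in $K[G]$, every
step below will cost $\Os(n^\eta)$. Let $s=\lceil\sqrt n\,\rceil$.
Euler's formula for the traces of the $\xi^i/P'(\xi)$
\cite[III \S6]{Serre} gives, for $\beta\in L$,
\begin{equation}\label{euler}
\sum_{k\geq0}\Tr(\beta\xi^k)x^{-k-1}=\frac{M(x)}{P(x)},\qquad
\mbox{where }M(\xi)=\beta P'(\xi),\ \deg M<n.
\end{equation}
So the linear form $\gamma\mapsto\Tr(\beta\gamma)$ is found at cost
$\Os(n)$, and a matrix product shows that
\claim{traces}{given $O(s)$ elements $\beta_i\in L$, all the values
$\Tr(\beta_i\beta_j)$ can be found at cost $\Os(n^\eta)$.}
Applying an automorphism to one element is a modular composition, which
costs $\Os(n^\eta)$ by \cite{BK}. We need more, namely that
\claim{batch}{given $\sigma\xi$ for some $\sigma\in G$, and $O(s)$
elements $\beta_i\in L$, all the $\sigma\beta_i$ can be found at cost
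$\Os(n^\eta)$.}

For this we make a random change of generator, as in \cite{NSSV1}. Call
$\theta\in L$ \emph{good} if its characteristic polynomial $Q$ is
separable and the $\xi^i\theta^j$ with $0\leq i,j<s$ span $L$. The first
condition holds for $\theta=\xi$ and the second for $\theta=\xi^s$, so
both hold outside a hypersurface of degree $O(n^2)$. Thus for a random
$\theta$, both $\theta$ and $\sigma\theta$ are good with probability at
least $1/2$. A good $\theta$ defines an isomorphism
$\iota_\theta:K[x]/(Q)\to L$ with $x\mapsto\theta$, and
$\sigma=\iota_{\sigma\theta}\circ\iota_\theta^{-1}$. It is therefore
enough to apply $\iota_\theta$ and its inverse to $s$ elements, for a
good $\theta$.

We find $Q$, and the polynomial $R$ of degree less than $n$ with
$R(\theta)=\xi$, by the method of \cite{Shoup}. By \eqref{traces} we can
compute $\Tr(\theta^k)$ and $\Tr(\xi\theta^k)$ for $k<2n$. By
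\eqref{euler} with $\theta$ in place of $\xi$, their generating series
are $Q'/Q$ and $(RQ'\bmod Q)/Q$. Pad\'e approximation yields $Q$, and
then $R$.

Next we use \cite[Proposition 2.3]{NSSV2}. Let $F\in K[x]$ have degree
$n$, let $a\in K[x]/(F)$, and let $\delta$ be the degree of a minimal
basis for the module of $K[x]$-linear relations among
$1,a,\ldots,a^{s-1}$. That proposition computes $\delta$, and writes $s$
given elements of $K[x]/(F)$ as linear combinations of the $x^ia^j$ with
$i<\delta$ and $j<s$, at cost $\Os(s^{\omega-1}n)$. Take $(F,a)$ to be
$(P,\theta)$ or $(Q,R)$. In either case the $x^ia^j$ with $i,j<s$ span.
Expressing the $x^sa^j$ in terms of them gives $s$ independent relations
of degree $s$, so $\delta\leq s$. Hence $s$ elements, given in either
presentation of $L$, can be put in the form
$\sum_{i,j<s}c_{ij}\xi^i\theta^j$. Conversely, $s$ such sums can be
evaluated in either presentation. In $K[x]/(F)$, cut each of
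$1,a,\ldots,a^{s-1}$ into $s$ pieces of degree less than $s$. The
evaluation is then one product of $s\times s$ matrices whose entries are
polynomials of degree less than $s$, followed by $s$ reductions modulo
$F$. If $\theta$ is not good, then either the denominator found above
has degree less than $n$ or $\delta>s$, and we choose again. This proves
\eqref{batch}.

We now list the elements of $G$. Products of automorphisms are modular
compositions, and $g^{-1}=g^{n-1}$. By Babai's theorem \cite{Babai},
$(\log n)^{O(1)}$ group operations on the generators produce a random
element whose distribution is within any prescribed total variation
distance $n^{-O(1)}$ of uniform. We need only $O(\log^2n)$ independent
elements, and so may treat them as uniform. Let $k$ be least with
$2^k\geq2s$. Choose random $h_1,\ldots,h_{2k}\in G$, and consider the
words
$$g=ab,\qquad a=h_1^{\epsilon_1}\cdots h_k^{\epsilon_k},\quad
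b=h_{k+1}^{\epsilon_{k+1}}\cdots h_{2k}^{\epsilon_{2k}},\qquad
\epsilon_i\in\{0,1\}.$$
There are at least $2n$ nonempty words, and their values are uniform and
pairwise independent. So by Chebyshev's inequality they miss a given
element of $G$ with probability at most $1/2$, as in \cite{ER}. Taking
$\lceil\log_2(8n)\rceil$ independent sequences $(h_i)$, we get $\Os(n)$
words that cover $G$ with probability at least $7/8$.

Fix one sequence, and let $\alpha,\beta\in L$. Starting from $\beta$ and
doubling the list with $h_{2k},\ldots,h_{k+1}$ in turn, we get all the
$b\beta$ by $k$ uses of \eqref{batch}. Likewise we get all the
$a^{-1}\alpha$. Since
$\Tr(\alpha\cdot ab\beta)=\Tr(a^{-1}\alpha\cdot b\beta)$, one use of
\eqref{traces} gives this trace for every word. Given scalars $c_{a,b}$,
a matrix product gives the elements $\gamma_a=\sum_bc_{a,b}\,b\beta$. We
then get $\sum_aa\gamma_a$ by $k$ more uses of \eqref{batch}, combining
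first the pairs of terms that differ only in $\epsilon_k$, then those
that differ only in $\epsilon_{k-1}$, and so on. These are the baby and
giant steps of \cite{KS,GJS}, with random words in place of a polycyclic
presentation. So, with $g$ running over all of our words,
\claim{orbit}{the values $\Tr(\alpha\cdot g\beta)$, and any linear
combination of the $g\beta$, can be found at cost $\Os(n^\eta)$.}

To tell which words are equal, choose a random $\gamma\in L$ and put
$\phi(g)=\Tr(\gamma\cdot g\xi)$. This is injective on $G$ with
probability at least $1-n^2/|S|$. Using \eqref{orbit} with $\beta=\xi$
and $\beta=h\xi$, compute $\phi(g)$ and $\phi(gh)$ for every word $g$
and each of the $O(\log^2n)$ letters $h$. If $n$ distinct values
$\phi(g)$ occur, we have a proof that the words cover $G$ and that
$\phi$ is injective. Otherwise we start again. Keep one word for each
value. The $\phi(gh)$ then tabulate right multiplication by each letter,
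so that a product or an inverse in $G$ takes $O(\log n)$ table look-ups.
These words are our labels for $G$, and they index the normal basis.
Although $K$ is not ordered, the comparisons cost only $\Os(n)$. To
locate the members of one list in a list of distinct values $y_j$,
evaluate at all of them the product of all the $x-y_j$ and, for each
$i$, the product over those $j$ whose $i$th binary digit is $1$.
Repetitions are removed from a list by treating its two halves
recursively and merging them in this way.

Finally, for $\alpha,\beta\in L$ put
$$\langle\alpha,\beta\rangle=\sum_{g\in G}\Tr(\alpha\cdot g\beta)\,g
\in K[G].$$
Then $\langle c\alpha,\beta\rangle=c\langle\alpha,\beta\rangle$ for
$c\in K[G]$. Let $u=\langle\alpha,\alpha\rangle$. If $u$ is a unit, then
$c\alpha=0$ forces $c=0$, and $\alpha$ is normal. If $\alpha$ is normal
and $cu=0$, then $c\alpha$ is orthogonal to a basis under the trace
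form, so $c=0$. Thus $\alpha$ is normal exactly when $u$ is a unit. We
compute $u$ by \eqref{orbit} and apply the first part of the proof. When
$\alpha$ is normal, the normal coordinates of $\beta$ are the
coefficients of $\langle\beta,\alpha\rangle u^{-1}$, and the opposite
conversion is contained in \eqref{orbit}.

To find a normal element, we test random ones. The determinant of the
conjugates of $\alpha$ is a nonzero polynomial of degree $n$ in the
coordinates of $\alpha$, so $O(1)$ expected trials suffice if
$S\subseteq K$. If $K$ is too small, we draw $\alpha$ uniformly from the
finite field $L$. It is normal with probability at least a constant
multiple of $1/\log n$ \cite{GGi}, and $O(\log n)$ expected trials
suffice.
\end{proof}

For the groups considered in \cite{GJS}, and for their extensions by
$p$-groups in characteristic $p$, the exponent can be lowered.

\begin{proposition}
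Let $N$ be a normal $p$-subgroup of $G$ if $K$ has characteristic $p>0$,
and let $N=1$ otherwise. Suppose that $G/N$ is abelian, or has a cyclic
subgroup of index at most $\sqrt n$. Then the Theorem holds for $G$ with
$\eta\leq13/8$ in place of $\kappa$.
\end{proposition}

\begin{remark}
The hypothesis holds whenever $G/N$ is metacyclic. So it holds for every
Galois extension of a local field of characteristic $p$ with finite
residue field, with $N$ the wild inertia group. The passage from $G$ to
$G/N$ below is the argument by Nakayama's Lemma which shows, when $G=N$,
that every element of nonzero trace is normal \cite{CO,Elder}.
\end{remark}

\begin{proof}
By the second half of the preceding proof, we need only multiply and
invert in $K[G]$ at cost $\Os(n^\eta)$. A product is found from the
values $\tau\big((ha)(yg)\big)$ as before, now with $|Y|=s$ and
$|X|=\Os(s)$.

In characteristic $p$ we may enlarge $N$ to the largest normal
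$p$-subgroup. To find it, build a Sylow subgroup inside successive
normalizers, and then intersect with conjugates until a normal subgroup
remains. This takes $(\log n)^{O(1)}$ passes through the list of
elements. So does finding an element of largest order in $H=G/N$, or a
decomposition of $H$ into cyclic factors when $H$ is abelian.

The kernel $I$ of $K[G]\to K[H]$ satisfies $I^n=0$. If $w$ is an inverse
of $u$ modulo $I$, then
$$u^{-1}=\Big(\prod_{0\leq i\leq\log_2n}\big(1+(1-wu)^{2^i}\big)\Big)w.$$
The element $T=\sum_{g\in N}g$ has annihilator $I$. So if $w\notin I$
and $wu\in I$, then $Tw\neq0$ and $Twu=0$. It is therefore enough to
treat $u\in K[H]$.

Suppose that $H$ has a cyclic subgroup $C$ of index $k\leq\sqrt n$.
Right multiplication by $u$ commutes with left multiplication by $C$, so
its matrix is a $k\times k$ array of circulants and has displacement
rank at most $2k$. By \cite{BJS} we find a solution of $wu=1$, or a
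nonzero solution of $wu=0$, at cost $\Os(k^{\omega-1}n)$, which is
$\Os(n^\eta)$.

Suppose that $H$ is abelian. Its order is then nonzero in $K$. Starting
from cyclic factors, merge two factors whenever their product has order
at most $\sqrt n$. At most one of the resulting factors $H_i$ has order
at most $n^{1/4}$, so there are at most four of them. Each is cyclic or
has order at most $\sqrt n$. In the latter case the separable algebra
$K[H_i]$ is generated by a random element, and linear algebra gives an
isomorphism $K[H_i]\cong K[x_i]/(F_i)$ at cost $O(n^{3/2})$. Passing
between $K[H]$ and $\bigotimes_iK[x_i]/(F_i)$ costs $O(n^{3/2})$ as
well. With at most four variables, a product in this tensor product
costs $\Os(n)$. So we can compute the $u^i$ and $u^{sj}$ for
$i,j\leq2s$. Matrix products of cost $\Os(n^\eta)$ then give the minimal
polynomial $f=f(0)+xf_1$ of $u$, by Wiedemann's method, and the element
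$f_1(u)$. Either $u^{-1}=-f_1(u)/f(0)$, or $f_1(u)$ is nonzero and
annihilates $u$. As before, the answer is checked by one product.
\end{proof}

A gap remains between our exponent and the one that the Fourier
transform gives over $\mathbb C$.

\begin{question}
Can inversion in $K[G]$ be done at cost $\Os(n^{\omega/2})$ for every
field $K$ and every group $G$ of order $n$?
\end{question}

\end{document}
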